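# Dynamics of predator–prey extinction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Lotka–Volterra predator–prey model with finite populations, random births and deaths move the system across its closed orbits until one species is lost. Parker and Kamenev predicted that this takes on the order of $s^{3/2}\ell^{-1/2}$ cycles, where $s\le\ell$ are the equilibrium sizes of the two species. We prove this law for the Markov chain and identify its constants. Three quantities are characterized as $s\to\infty$: (i) the exponential decay rate of the probability of coexistence, with no restriction on $\ell/s$; (ii) the limit law and mean of the extinction time, throughout the range $s^3\gg\ell$ of the prediction; and (iii) the probability that the predators are lost first. This probability is $1/(1+s^{1-m/n})+o(1)$, where $m$ and $n$ are the equilibrium numbers of prey and predators.

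## 1. Introduction

We consider a well-mixed population in which prey reproduce, predators die, and a predator reproduces by consuming a prey. In the deterministic description the two species oscillate forever on a closed orbit. In a finite population the amplitude of the oscillation fluctuates. Each species repeatedly declines and rebounds, and eventually one of them fails to rebound. If the predators are lost, the prey grow without bound. If the prey are lost, the predators follow. We would like to know how long coexistence lasts and in which of these ways it ends.

This Markov chain has a long history in the modeling literature. It was studied by Bartlett [2] and is one of the examples in Gillespie's paper on stochastic simulation [8]. Parker and Kamenev [14] replaced it by a Fokker–Planck equation and averaged over the deterministic orbits. They arrived at a power law for the extinction time, which they tested by simulation. For the related rock–paper–scissors model, Dobrinevski and Frey [4] carried out a similar averaging, and Berr et al. [3] gave a scaling argument for a zero–one law for the surviving species. Gottesman and Meerson [9] compared the two routes to extinction in a predator–prey model with a stable equilibrium.

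There are also mathematical contributions. Hitchcock [10] studied the extinction probabilities and Ridler-Rowe [15] the extinction times of predator–prey chains with fixed rates. Klebaner and Liptser [13] proved a large deviation principle and used it to bound the asymptotics of the time to prey extinction. The closest rigorous work is that of Barré, Fernandez and Panel [1], who proved an averaging theorem for the three-species cyclic model with equal rates. To our knowledge, the predictions of [14] have not been proved.

Averaging applies only while both species are abundant. It says nothing about the deep troughs in which extinction occurs, and so it determines neither the tail of the extinction time nor the species that is lost. We treat this region with two exact facts: time reversal exchanges predators and prey, and the generator acts explicitly on a family of product functions. These give estimates averaged over the starting point. A Harnack inequality, obtained by showing that the trajectory closes a loop, turns them into estimates for each starting point.

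Several ingredients have precedents. Itoh [11] found that the product of the abundances is an eigenfunction in the equal-rate cyclic model. The use of planar topology in Harnack inequalities goes back at least to Serrin [16]. Foo and Leder [6] used martingale maximal inequalities to follow declining and rebounding populations over logarithmic times, for as long as the declining population remains a positive power of the system size. We use that technique in Lemma 5. Our lower bound on the decay rate uses the variational method of Donsker and Varadhan [5].

Section 2 describes the model and the earlier predictions. Section 3 treats the decay rate. Section 4 gives the path approximations and applies them to the extinction time and to the species lost. Section 5 presents an exactly solvable example, Section 6 is a summary, and Section 7 contains the longer proofs.

The letters $c,C$ denote positive constants that may change from line to line. They may depend on quantities held fixed, but not on the population sizes. Inequalities involving them are asserted for sufficiently large populations. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $cg\le f\le Cg$.

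## 2. Model and previous work

Let $Z_t=(X_t,Y_t)$ be the numbers of prey and predators. We choose the unit of time so that the predation constant is one. The transitions from $(x,y)$ are then

$$
(x+1,y)\ \text{ at rate } nx,\qquad (x-1,y+1)\ \text{ at rate } xy,\qquad (x,y-1)\ \text{ at rate } my,
$$

where $m,n>0$. The chain does not explode, since $X+Y$ increases at most at a linear rate. Let $\tau$ be the first time at which $XY=0$. We write $L$ and $p_t$ for the generator and transition function of the chain killed at $\tau$. Its state space is $S=\{1,2,\dots\}^2$, and functions on $S$ are extended by zero to the axes.

The deterministic system $\dot x=x(n-y)$, $\dot y=y(x-m)$ has equilibrium $(m,n)$. Its small oscillations have frequency $\sqrt{mn}$. Set

$$
s=\min(m,n),\quad \ell=\max(m,n),\quad \rho=\ell/s,\quad \varepsilon=\rho^{-1/2},\quad \omega=s^{3/2}\ell^{-1/2}.
$$

Thus $\sqrt{mn}=\rho\omega$. All limits are taken along sequences of parameters for which

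$$
s\to\infty,\qquad \varepsilon\to\varepsilon_0\in[0,1].
$$

We call the species with equilibrium size $s$ the *minority* and the other the *majority*, and denote their numbers by $U$ and $W$. We use the coordinates

$$
u=U/s,\qquad w=W/\ell=1+\varepsilon v,\qquad q=\log u,\qquad p=\varepsilon^{-1}\log w .
$$

The deterministic system conserves the energy

$$
h=(u-1-\log u)+\rho(w-1-\log w)=e^q-1-q+\frac{e^{\varepsilon p}-1-\varepsilon p}{\varepsilon^2}.
$$

For $\varepsilon=0$ the last term is read as $p^2/2$, with $p=v$. Define

$$
\mathcal V(r)=\iint_{h\le r}dq\,dp,\qquad T=\mathcal V',\qquad D(r)=\iint_{h\le r}\big(e^{-q}+\varepsilon^2e^{-\varepsilon p}\big)\,dq\,dp .
$$

The function $h$ is analytic with positive definite Hessian in $(q,p)$. By the Morse lemma, $\mathcal V$ and $D$ are analytic on $[0,\infty)$, with $T>0$ and $D'>0$. Let $H$ be the diffusion on $[0,\infty)$ with generator

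$$
\mathcal G\varphi=T^{-1}(D\varphi')'.
$$

Let $\zeta_B$ be its hitting time of $B$, and let $\zeta=\lim_{B\to\infty}\zeta_B$ be its lifetime. The bottom of the spectrum of $-\mathcal G$ is

$$
\kappa(\varepsilon)=\inf_\varphi\ \frac{\int_0^\infty D\,(\varphi')^2\,dr}{\int_0^\infty T\varphi^2\,dr},
$$

where $\varphi\ne0$ is Lipschitz with compact support in $[0,\infty)$. In limit statements, $H$, $\mathcal V$, $T$ and $D$ are taken at $\varepsilon_0$.

Up to scaling, $\mathcal G$ is the operator derived by Parker and Kamenev [14]. In our notation they predicted the following.

- **(P1)** The probability of coexistence decays at rate approximately $\rho\kappa(\varepsilon)$. Numerically they obtained $1.95$ for $\rho=1$ ($2.05$ in simulations) and about $0.97\rho$ for large $\rho$. They also observed a symmetry under exchange of $m$ and $n$.
- **(P2)** If $\omega$ is large, the number of cycles $\sqrt{mn}\,\tau$ is of order $\omega$.
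- **(P3)** The minority is lost first, except in a window $\rho-1=O(1/\log s)$.

## 3. Decay of the coexistence probability

We begin with the two exact identities. Let $\pi(x,y)=1/(xy)$, and let $L^*$ be the killed generator with transitions

$$
(x-1,y)\ \text{ at rate } nx,\qquad (x+1,y-1)\ \text{ at rate } xy,\qquad (x,y+1)\ \text{ at rate } my .
$$

This is the original model with $(x,m)$ and $(y,n)$ exchanged. Objects obtained by this exchange carry a star.

**Lemma 1.** (i) For $z,z'\in S$ we have $\pi(z)p_t(z,z')=\pi(z')p_t^*(z',z)$.

(ii) Let $G,K,\varphi\ge0$, with $L^*G\le-K$, and put $g(z)=\mathbb E_z\int_0^\tau\varphi(Z_t)\,dt$. Then

$$
\sum_S\pi Kg\le\sum_S\pi G\varphi .
$$

*Proof.* Multiplied by $\pi$, the three rates of $L$ become $n/y$, $1$ and $m/x$. Each equals the $\pi$-weighted rate of the reverse jump of $L^*$. The two chains also have the same total jump rate at every state. Reversing paths therefore gives (i).

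Dynkin's formula and localization give $\mathbb E_{z'}^*\int_0^\tau K(Z_t)\,dt\le G(z')$. Multiply by $\pi(z')\varphi(z')$, sum over $z'$, and use (i) to obtain (ii). ∎

Define the factorial powers

$$
x^{\underline\alpha}=\frac{\Gamma(x+1)}{\Gamma(x+1-\alpha)},\qquad y^{\overline\beta}=\frac{\Gamma(y+\beta)}{\Gamma(y)}.
$$

For an exponent $\gamma\in(0,1]$, both factorial powers of an integer $j\ge1$ lie between $j^\gamma/2$ and $2j^\gamma$. Both are asymptotic to $j^\gamma$ as $j\to\infty$, uniformly in $\gamma$. We say that $(\alpha,\beta,b)$ is *matched* if

$$
b=\frac m{m+\alpha}=1-\frac\beta n .
$$

In that case $n/\beta-m/\alpha=1$.

**Lemma 2.** Let $f=x^{\underline\alpha}y^{\overline\beta}b^{x+y}$, where $\alpha,\beta>0$, $0<b<1$, and either $\alpha\le1$ or $\alpha$ is an integer. Wherever $f>0$,

$$
\begin{aligned}
\frac{Lf}f\le{}&(\beta-n+nb)x+\Big(\frac mb-m-\alpha\Big)y+nb\alpha-\alpha\beta-\frac{m\beta}b\\
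&+\frac{nb\alpha(\alpha-1)}{x+1-\alpha}+\frac{m\beta}{b}\,\frac{\beta-1}{y+\beta-1}.
\end{aligned}\tag{3.1}
$$

If $(\alpha,\beta,b)$ is matched, then on all of $S$,

$$
Lf\le-2\alpha\beta f+\Big[m\beta(\alpha-1)x^{\underline{\alpha-1}}y^{\overline\beta}+n\alpha(\beta-1)x^{\underline\alpha}y^{\overline{\beta-1}}\Big]b^{x+y}.\tag{3.2}
$$

Both are equalities when $\alpha$ is an integer.

*Proof.* The three jumps multiply $f$ by

$$
\frac{b(x+1)}{x+1-\alpha},\qquad \frac{(x-\alpha)(y+\beta)}{xy},\qquad \frac{y-1}{b(y+\beta-1)} .
$$

Formula (3.1) follows from

$$
\frac{x(x+1)}{x+1-\alpha}=x+\alpha+\frac{\alpha(\alpha-1)}{x+1-\alpha},\qquad
\frac{y(y-1)}{y+\beta-1}=y-\beta+\frac{\beta(\beta-1)}{y+\beta-1}.
$$

If $\alpha<1$, the expression for $f$ is positive at $x=0$, and replacing it by zero only lowers $Lf$.

In the matched case the linear terms vanish, $nb\alpha=m\beta$, $m\beta/b=n\alpha$, and $n\alpha-m\beta=\alpha\beta$. This gives (3.2). For integer $\alpha$, dividing by $b^x$ leaves a polynomial identity in $x$, so it also holds where $f=0$. ∎

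Two special functions will be used repeatedly. For the first, take the matched triple with $\max(\alpha,\beta)=1$. It has $(\alpha,\beta)=(m/(n-1),1)$ if $n\ge m+1$, and $(\alpha,\beta)=(1,n/(m+1))$ otherwise. Put $F_0=f/(m^\alpha n^\beta)$. Then $\ell\log b\to-1$, and

$$
LF_0\le-K_0,\qquad K_0=F_0\Big[2\alpha\beta+\beta(1-\alpha)\frac m{x+1}+\alpha(1-\beta)\frac n{y+1}\Big].\tag{3.3}
$$

For the second, let $f_1=xb^{x+y}$ with $b=2m/(2m+1)$. Direct calculation gives

$$
\frac{Lf_1}{f_1}\le n-\frac{nx}{2m+1}-\frac y2 .\tag{3.4}
$$

**Proposition 1.** For all $m,n>0$, the limit

$$
\theta(m,n)=-\lim_{t\to\infty}t^{-1}\log\mathbb P_z(\tau>t)
$$

exists, is positive and finite, and does not depend on $z\in S$. Moreover, $\theta(m,n)=\theta(n,m)$.

The symmetry observed in [14] is therefore exact at every population size. The next theorem proves (P1).

**Theorem 1.** As $s\to\infty$ and $\varepsilon\to\varepsilon_0\in[0,1]$,

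$$
\theta(m,n)/\rho\to\kappa(\varepsilon_0).
$$

Furthermore,

$$
1+\varepsilon^4\le\kappa(\varepsilon)\le\frac2{2-\varepsilon^2}.
$$

In particular, $\theta\to2$ if $\rho\to1$, and $\theta\sim\rho$ if $\rho\to\infty$.

Both results are proved in Section 7. Theorem 1 makes no assumption on $\omega$. In [14] the time scale was expected to remain near one period when $\omega$ is small. The theorem shows instead that $\sqrt{mn}/\theta\sim\omega/\kappa(\varepsilon_0)$ in that range as well.

## 4. Paths to extinction

We now follow the energy until extinction. The first lemma describes it while both species are abundant. Let $\sigma_B=\inf\{t:h(Z_t)>B\}$.

**Lemma 3.** Suppose $\omega\to\infty$ and $h(Z_0)\to r_0<B$. Then $h(Z_{(t/\rho)\wedge\sigma_B})$ converges weakly, as a process, to $H_{t\wedge\zeta_B}$ with $H_0=r_0$. Also $\rho\sigma_B\Rightarrow\zeta_B$, and

$$
\rho\,\mathbb E\sigma_B\to\int_{r_0}^B\frac{\mathcal V(r)}{D(r)}\,dr .
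$$

This integral has a finite limit as $B\to\infty$.

The second lemma provides functions that control the chain all the way to the axes. Let

$$
j_X=y\,1_{\{x=1\}},\qquad j_Y=m\,1_{\{y=1\}}
$$

be the rates at which the prey and the predators become extinct. Write $j_W$ for the one belonging to the majority.

**Lemma 4.** There are functions $0\le F\le G$ on $S$, with $LG\le-c\rho F$, that have the following properties.

(i) For each fixed $B$, $F\ge\exp(-C_B(1+1/\omega))$ on $\{h\le B\}$.

(ii) If $\omega\to\infty$, then

$$
\lim_{A\to\infty}\limsup_{s\to\infty}\Big(\sup_{h>A}G+\sqrt\rho\sum_{h>A}\pi G\Big)=0 .
$$

(iii) If $\rho\to\infty$, then $\sum\pi j_WG\le e^{-c\rho}$.

There are also functions $F^*,G^*$ with the same properties for $L^*$, with $j_W$ unchanged.

The third lemma is a Harnack inequality. In its second case it reaches orbits on which a population falls to a small power of $s$.

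**Lemma 5.** Suppose $\omega\to\infty$ and that either

(a) $B\ge0$ is fixed, or

(b) $\rho$ is bounded and $B=(1-\delta)\log s$ for a fixed $\delta\in(0,1)$.

Then, uniformly over functions $g\ge0$ with $Lg=0$ on $\{h\le B+4\}$,

$$
\min_{B+2\le h\le B+3}g\ \ge\ (1-o(1))\max_{h\le B}g .
$$

Section 7 contains the proofs of these lemmas.

### 4.1. Extinction time

**Theorem 2.** Suppose $\omega\to\infty$ and $Z_0=z_0$, with $h(z_0)\to r_0<\infty$. Then

$$
\rho\tau\Rightarrow\zeta,\qquad \rho\,\mathbb E\tau\to\int_{r_0}^\infty\frac{\mathcal V(r)}{D(r)}\,dr\in(0,\infty),
$$

where $H_0=r_0$.

Since $\sqrt{mn}\,\tau=\omega\rho\tau$, this proves (P2).

*Proof.* Fix $B>r_0$. For $A>B+4$, put

$$
R_A(z)=\rho\,\mathbb E_z\int_0^\tau1_{\{h(Z_t)>A\}}\,dt .
$$

This function is finite by Proposition 1, and $LR_A=0$ on $\{h\le A\}$. Lemmas 1(ii) and 4 give

$$
c\sum\pi F^*R_A\le\sum_{h>A}\pi G^*.
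$$

On the annulus $\{B+2\le h\le B+3\}$, the function $F^*$ is bounded below. The $\sqrt\rho\,\pi$-measure of this annulus converges to its area in $(q,p)$, which is positive. Lemma 5(a) therefore yields

$$
R_A(z_0)\le C\sqrt\rho\sum_{h>A}\pi G^*,
$$

with $C$ independent of $A$.

Next, Dynkin's formula gives $c\rho\,\mathbb E_z\int_0^\tau F(Z_t)\,dt\le G(z)$. Apply this at time $\sigma_{A'}$, where $A'>A$, and use the lower bound for $F$ on $\{h\le A\}$. We obtain

$$
0\le\rho\,\mathbb E(\tau-\sigma_{A'})\le R_A(z_0)+C_A\sup_{h>A'}G .
$$

By Lemma 4(ii), the right side vanishes when we let $s\to\infty$, then $A'\to\infty$, and then $A\to\infty$. Both conclusions now follow from Lemma 3. ∎

### 4.2. Order of extinction

**Theorem 3.** Suppose $s\to\infty$ and $h(z_0)$ is bounded. Then

$$
\mathbb P_{z_0}(Y_\tau=0)-\frac1{1+s^{\,1-m/n}}\to0 .
$$

Thus the minority is lost first with probability tending to one whenever $(\rho-1)\log s\to\infty$. If $(m/n-1)\log s\to\Lambda\in\mathbb R$, the predators are lost first with limiting probability $1/(1+e^{-\Lambda})$. This proves (P3) and identifies the shape of the window. The proof, given in Section 7.6, compares the fluxes of $\pi F_0^*$ through the two axes.

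## 5. An example: an exactly solvable line of parameters

Let $m=n+1$ and $b=n/(n+1)$. Lemma 2, applied to $L^*$ with both exponents equal to one, gives

$$
L^*(xyb^{x+y})=-2xyb^{x+y}.
$$

Let $\nu(x,y)=(1-b)^2b^{x+y-2}$ be the law of two independent geometric variables with mean $n+1$. The eigenfunction is bounded, so Dynkin's formula and Lemma 1(i) give

$$
\mathbb P_\nu(Z_t=z,\ \tau>t)=e^{-2t}\nu(z).
$$

Hence $\nu$ is quasi-stationary, and under $\nu$ the extinction time is exponential with rate two. The eigenfunction identity gives $\theta\le2$, and (3.3) for $L^*$ gives $\theta\ge2$. Consequently,

$$
\theta(n+1,n)=\theta(n,n+1)=2\qquad\text{for every }n>0 .
$$

Finally, $\sum\nu j_X=\sum\nu j_Y=1$. Under $\nu$, each species is therefore lost first with probability exactly $1/2$.

## 6. Summary

We have proved the predictions of Parker and Kamenev for the stochastic Lotka–Volterra chain. The constants they estimated as $1.95$ and $0.97$ are exactly $2$ and $1$. The decay rate and the order of extinction are determined whenever both equilibrium populations tend to infinity. The limit law and mean of the extinction time are determined when $\omega\to\infty$. We have not treated that law for bounded $\omega$, where there is no separation between the oscillation and the noise.

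## 7. Proof of main results

### 7.1. Proof of Proposition 1

The killed chain is irreducible. Kingman's theorem [12] provides $\theta\in[0,\infty)$, independent of $z,z'$, such that

$$
-t^{-1}\log p_t(z,z')\to\theta,\qquad p_t(z,z')\le C_{z,z'}e^{-\theta t},\qquad C_{z,z}=1 .
$$

By Lemma 1, $L^*$ has the same $\theta$, which gives the symmetry. By (3.3), $p_t(z,z)\le e^{-2\alpha\beta t}$, so $\theta>0$.

It remains to show that $\mathbb P_z(\tau>t)\le Ce^{-\theta t}$, with $C$ depending on $z,m,n$. By (3.4), $L^*f_1^*\le-\theta f_1^*$ outside a finite set containing $z$. Let $\sigma$ be the hitting time of that set. Optional stopping gives

$$
\mathbb E_{z'}^*[e^{\theta\sigma};\sigma<\tau]\le Cf_1^*(z').
$$

The strong Markov property and Kingman's bound then give $p_t^*(z',z)\le Ce^{-\theta t}f_1^*(z')$. Since $\sum\pi f_1^*<\infty$, summing the identity in Lemma 1(i) over $z'$ completes the proof. ∎

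### 7.2. Proof of Lemma 3

The minority alone jumps at rate $s\ell u$, the majority alone at rate $s\ell w$, and predation occurs at rate $s\ell uw$. The steps in $u$ and $v$ have sizes $1/s$ and $\varepsilon/s$. For smooth $\varphi(u,v)$, Taylor's formula gives, uniformly on compact sets,

$$
\rho^{-1}L\varphi=\pm\omega\mathcal B\varphi+\mathcal A\varphi+O(1/s),\tag{7.1}
$$

where

$$
\mathcal B=uv\,\partial_u+w(1-u)\,\partial_v,\qquad
\mathcal A=\tfrac12\big[u\,\partial_u^2+\varepsilon^2w\,\partial_v^2+uw(\partial_u-\varepsilon\partial_v)^2\big].
$$

The sign is positive when the predators are the minority. The flow of $\mathcal B$ is

$$
\dot q=v=h_p,\qquad \dot p=1-u=-h_q,
$$

so $\mathcal Bh=0$. Also $\mathcal A(\psi\circ h)=a\psi''+d\psi'$, where

$$
2a=u+\frac1u+w+\frac1w+\frac uw+\frac wu-6,\qquad
2d=\frac{1+w}u+\varepsilon^2\frac{1+u}w .\tag{7.2}
$$

**Orbit averages.** By the coarea formula, the orbit $\{h=r\}$ has period $T(r)$. Split $D=D_1+D_2$ according to the two terms of its integrand. Green's theorem and the coarea formula give

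$$
D_1=\oint(u^{-1}-1)\,dt,\qquad D_2=\oint(w^{-1}-1)\,dt,
$$

$$
D_1'=D_1+T,\qquad D_2'=\varepsilon^2(D_2+T).\tag{7.3}
$$

The functions $u-1$, $w-1$, $(w-1)/u$ and $(u-1)/w$ are time derivatives along the flow, so their orbit averages vanish. The orbit averages of $a$ and $d$ are therefore

$$
\bar a=D/T,\qquad \bar d=D'/T .
$$

These are the coefficients of $\mathcal G$.

Convexity of $h$ gives $\mathcal V(tr)\le t^2\mathcal V(r)$ for $t\ge1$. Together with (7.3), this shows that for $r\ge1$,

$$
\mathcal V(r)\le Cr^2,\qquad T(r)\le Cr,\qquad ce^r\le D(r)\le Cr^2e^r,\qquad D'(r)\le CD(r).\tag{7.4}
$$

**Convergence.** Speed up or slow down time so that the generator is $L/\rho$, and stop when $h$ exceeds $B+1$. The energy has bounded drift, bounded variance rate and jumps of size $O(1/s)$. It is therefore tight, with continuous limits.

Divide time into blocks of length $M/\omega$. On each block, the martingale part of $(u,v)$ has variance $O(M/\omega)$. By Doob's and Gronwall's inequalities, the path is uniformly close to the flow of $\pm\mathcal B$ run for time $M$, with probability tending to one uniformly in the starting point.

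Periods are bounded on compact sets. Averages along the flow over time $M$ thus differ from orbit averages by $O(1/M)$. Letting $s\to\infty$ and then $M\to\infty$, we may replace $a,d$ by $\bar a,\bar d$ in the martingale problem. This is the usual averaging argument; compare [1] and [7, Chapter 8].

Every limit solves

$$
dH=\bar d(H)\,dt+\sqrt{2\bar a(H)}\,d\mathsf W
$$

up to the stopping level, where $\mathsf W$ is a Brownian motion. The coefficients $\bar a,\bar d$ are smooth, so the Yamada–Watanabe criterion gives uniqueness. Since $\bar a(B)>0$, the diffusion crosses $B$ immediately after hitting it. Hence $\rho\sigma_B\Rightarrow\zeta_B$.

On $\{h\le B\}$ we have $Lh\ge c\rho$, so $\sup_z\rho\,\mathbb E_z\sigma_B\le C$. The Markov property then gives uniform integrability. Finally, $r\mapsto\int_r^B\mathcal V/D$ solves $\mathcal G\varphi=-1$ and vanishes at $B$, so it equals $\mathbb E_r\zeta_B$. It has a finite limit as $B\to\infty$ by (7.4). ∎

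### 7.3. Proof of Lemma 4

We first record the shape of the functions in Lemma 2 when $\rho\to\infty$. Take a matched triple with minority exponent $\gamma\in[1/3,1]$ and majority exponent $k$. Require $k$ to be an integer if the prey are the majority. Matching gives $k\sim\gamma\rho$ and

$$
-\log b=\gamma/s+O(s^{-2})=k/\ell+O(s^{-2}).
$$

Normalize $f$ as $F=P(U)Q(W)$. Here $P(U)$ is the factorial power of $U$ multiplied by $b^U/s^\gamma$, and $Q(\lceil\ell\rceil)=1$.

**Lemma 6.** For fixed $\delta\in(0,1/4]$,

$$
cu^\gamma e^{-2u}\le P\le Cu^\gamma e^{-u/4},\tag{7.5}
$$

$$
\log Q=-k(w-1-\log w)+O(1+\rho|w-1|/s)\qquad(w\ge1/2),\tag{7.6}
$$

$$
Q\le w^3e^{-c\rho}\qquad(w\le1-\delta),\tag{7.7}
$$

$$
LF\le-(1-2\delta)\gamma kF+e^{-c\rho}Pw^21_{\{w<1\}} .\tag{7.8}
$$

*Proof.* The bounds on factorial powers give (7.5). For $W\ge\ell/2$,

$$
\log\frac{Q(W+1)}{Q(W)}=k\Big(\frac1W-\frac1\ell\Big)+O(s^{-2}).
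$$

Summing gives (7.6).

Whenever $Q(W)>0$, we have $Q(W+1)/Q(W)\ge b(1+k/(W+1))$. Since $k\to\infty$, this is at least $(1+1/W)^3$ for $W\le(1-\delta/2)\ell$. Thus $Q(W)/W^3$ is nondecreasing in that range. Applying (7.6) at $W=\lceil(1-\delta)\ell\rceil$ gives (7.7).

In (3.2), the correction term belonging to the minority is nonpositive. For $w\ge1-\delta$, the one belonging to the majority is at most

$$
\frac{\gamma k\ell}{W-k}F\le(1+2\delta)\gamma kF .
$$

For $w<1-\delta$, it is at most $C\rho P\max\{Q(W),Q(W+1)\}/w$. Using (7.7) with $\delta/2$ proves (7.8). ∎

We now prove Lemma 4. If $\rho$ is bounded, take $F=G=F_0$. Its exponents are bounded away from zero. Hence $LF_0\le-c\rho F_0$, and $F_0$ is bounded below on $\{h\le B\}$ and above by $Ce^{-ch}$. Properties (i) and (ii) follow.

Suppose $\rho\to\infty$. Take $F$ from Lemma 6 with $k=\lfloor\rho/2\rfloor$, so that $\gamma\to1/2$. The function $F_0$ satisfies

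$$
F_0\asymp u^{\gamma_0}w\,b_0^{U+W},\qquad \gamma_0\sim1/\rho,\qquad \ell\log b_0\to-1 .
$$

Consequently,

$$
\sup F_0\le C,\qquad \sum\pi F_0\le C\rho,\qquad \sum\pi j_WF_0\le C,\qquad LF_0\le-F_0/\rho .
$$

By (7.5), we also have $Pw^21_{\{w<1\}}\le CF_0$. Thus (7.8), with $\delta=1/4$, gives

$$
LF\le-\rho F/10+Ce^{-c_1\rho}F_0
$$

for some $c_1>0$. It follows that $G=F+e^{-c_1\rho/2}F_0$ satisfies $LG\le-\rho F/10$.

Note that $\rho|w-1|/s=|v|/\omega$ and $|v|\le C(1+\rho(w-1-\log w))$. Property (i) now follows from (7.5) and (7.6). When $\omega\to\infty$, these bounds and (7.7) also give

$$
G\le Ce^{-ch}+e^{-c\rho}F_0 .
$$

For each fixed $c>0$, comparison with an integral shows that $\sqrt\rho\sum\pi e^{-ch}$ is bounded. This proves (ii).

For (iii), $\sum\pi j_WF$ equals either $Q(1)\sum_UP(U)$ or $sQ(1)\sum_UP(U)/U$. Both are at most $CsQ(1)\le Ce^{-c\rho}$, by (7.5) and (7.7). The contribution of $e^{-c_1\rho/2}F_0$ is also exponentially small.

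These estimates cover both choices of majority, and the bound in (iii) uses only the shapes of $F$ and $F_0$. They therefore apply to the starred functions as well. ∎

### 7.4. Proof of Lemma 5

Let $z_0$ maximize $g$ on $\{h\le B\}$. We first claim that there is a lattice path $\Pi$ from $z_0$ to $\{h>B+4\}$ on which $g\ge g(z_0)$.

Otherwise, the set reachable from $z_0$ along such paths is finite, and $Lg=0$ on it. At a point where $g$ is maximal on this set, harmonicity forces the same value at all three successors. Repeating the step $(1,0)$ gives infinitely many points of the set, a contradiction.

Start the chain at a point $z$ with $B+2\le h(z)\le B+3$, and join successive states by segments. We will prove the following statement, uniformly in $z$.

> With probability tending to one, the trajectory closes a loop winding once around $(m,n)$ before $|h-h(z)|$ reaches $1$.

Such a loop separates the ends of $\Pi$. The steps $(1,0)$, $(-1,1)$ and $(0,-1)$ are edges of a planar triangular lattice, so the chain must visit a vertex of $\Pi$. Optional stopping then gives $g(z)\ge(1-o(1))g(z_0)$, as required.

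For the rest of the proof, measure time in units of $1/\sqrt{mn}$. Let $\sigma$ be the first time at which $|h-h(z)|\ge1/2$, and put $t_*=\sigma\wedge\omega^2$. In case (a), set $\delta=1/2$.

**Step 1: the trajectory rotates.** In both cases $1\le h\le(1-\delta)\log\omega+C$ up to $\sigma$. It follows that

$$
u,w\ge c\omega^{-(1-\delta)},\qquad u,w,|v|\le C\log\omega,\qquad c\le q^2+p^2\le Ch^2 .
$$

The jumps of $(q,p)$ are $O(\omega^{-\delta})$. The sum of their squares, weighted by their rates, is at most

$$
\frac C\omega\Big(\frac{1+w}u+\varepsilon^2\frac{1+u}w\Big)\le C\omega^{-\delta}\log\omega .
$$

Let $\vartheta$ be the lifted polar angle of $(q,p)$, measured in turns in the direction of the deterministic rotation, with $\vartheta(0)=0$. By convexity, its deterministic speed is

$$
\frac{qh_q+ph_p}{2\pi(q^2+p^2)}\ge\frac h{2\pi(q^2+p^2)}\ge\frac c{\log\omega}.
$$

The first two derivatives of $h$ and $\vartheta$ in $(q,p)$ are $O(\log\omega)$. Their drifts therefore differ from the deterministic drifts by $O(\omega^{-\delta}\log^2\omega)$. Their martingale parts have jumps and variance rates $O(\omega^{-\delta}\log^3\omega)$.

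We use the following maximal inequality [17]. If a martingale $M$ starts at zero, has jumps bounded by $J$, and has predictable variation at most $V$, then

$$
\mathbb P(\sup|M|\ge\lambda)\le2\exp\Big(-\frac{\lambda^2}{2(V+J\lambda)}\Big).
$$

Apply this with $\lambda=\omega^{-\delta/4}$ on consecutive intervals of length $\log^2\omega$, and sum over at most $\omega^2$ intervals. With probability tending to one, the following hold up to $t_*$:

- $\vartheta$ never falls more than $1/2$ below its running maximum;
- $\vartheta$ increases by at least $5$ over every interval of length $\log^2\omega$;
- $h$ varies by $o(1)$ over every interval of length at most $\log^2\omega$, uniformly.

**Step 2: without a loop, the energy is almost monotone.** Assume these three properties, and suppose that no loop is closed by time $t_*$. The trajectory, drawn in the coordinates $(\vartheta,h)$, is then disjoint from its translate by $(1,0)$.

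Let $J+1$ be the largest integer reached by $\vartheta$. If $J<4$, then $h$ varies by $o(1)$ throughout. Otherwise, for $i=0,1$, let $\Gamma_i$ be the part of the trajectory that ends at the first visit to $\vartheta=J+i$ and starts at the last preceding visit to $\vartheta=i$.

The curves $\Gamma_0$ and $\Gamma_1-(1,0)$ are disjoint crossings of the strip $0\le\vartheta\le J$. One lies above the other. In particular, the highest point of their union belongs to the same curve on every vertical line.

For $2\le j\le J-1$, all visits to $\vartheta=j$ belong to both $\Gamma_0$ and $\Gamma_1$, by the first property. The maximal value of $h$ on $\vartheta=j$ is consequently monotone in $j$ in this range. By the other two properties, $h(Z_t)$ is within $o(1)$ of a monotone function on $[0,t_*]$.

**Step 3: the energy is not almost monotone.** It suffices to show that $h$ makes both a rise and a fall of size $\eta$ before $t_*$, with probability tending to one as first $s\to\infty$ and then $\eta\to0$.

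In case (a), pass to a subsequence on which $h(z)$ converges. The assertion follows from Lemma 3, since a nondegenerate diffusion is not monotone on any time interval. One unit of time for $H$ corresponds to $\omega$ of our present units.

In case (b), $\rho$ is bounded, so (7.2) gives $c\le d\le a+3\le Ca$ on $\{h\ge1\}$. By Step 1, jumps change $u$ and $w$ by factors $1+o(1)$, and change $h$ by $o(1)$. Taylor's formula gives

$$
\rho^{-1}Lh=(1+o(1))d,\qquad \rho^{-1}\sum(\text{rate})(\Delta h)^2\ge a-o(d).
$$

For a sufficiently large fixed $K$, both $h$ and $e^{-Kh}$ are therefore submartingales up to $\sigma$. Also $\mathbb E\sigma=O(\omega)$, so $t_*=\sigma$ with probability tending to one.

For small fixed $\eta$, optional stopping shows that $h$ leaves an interval of half-width $\eta$ about its current value through either end with probability at least $1/3$. The first $\lfloor1/(4\eta)\rfloor$ successive exits occur before $\sigma$. They include both directions with probability at least $1-2(2/3)^{\lfloor1/(4\eta)\rfloor}$.

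Steps 1–3 prove the loop statement, and hence the lemma. ∎

### 7.5. Proof of Theorem 1

By Proposition 1 we may assume $m\le n$. Thus $u=x/m$ and $w=y/n$.

**Bounds on $\kappa$.** For compactly supported $\varphi$, integration by parts and (7.3) give

$$
0\le\int D_1(\varphi'+\varphi)^2=\int D_1(\varphi')^2-\int T\varphi^2,
$$

$$
0\le\int D_2(\varphi'+\varepsilon^2\varphi)^2=\int D_2(\varphi')^2-\varepsilon^4\int T\varphi^2 .
$$

Hence $\kappa\ge1+\varepsilon^4$. For the upper bound take $\varphi=e^{-r}$, which can be truncated by (7.4). By (7.3), its Rayleigh quotient is $1+\varepsilon^2/(2-\varepsilon^2)$.

For $\lambda>0$, let $\varphi_\lambda$ be the solution of $\mathcal G\varphi=-\lambda\varphi$ that is regular at zero and has $\varphi_\lambda(0)=1$. By Sturm's oscillation theorem, it has a zero if $\lambda>\kappa$ and none if $\lambda<\kappa$.

**Upper bound for bounded $\rho$.** Let $\lambda>\kappa(\varepsilon_0)$, and let $B$ be the first zero of $\varphi_\lambda$. The martingale $e^{\lambda t}\varphi_\lambda(H_{t\wedge\zeta_B})$ gives $\mathbb P_r(\zeta_B>t)\ge ce^{-\lambda t}$ for $r\le B/2$.

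From any point of $[0,B]$, the diffusion has probability at least $c$ of being below $B/2$ one unit of time later, without reaching $B+1$. Lemma 3 therefore shows that for each fixed $t$ and all large $s$,

$$
\min_{h(z)\le B/2}\mathbb P_z\Big(\rho\tau>t+1,\ h(Z_{(t+1)/\rho})<B/2\Big)\ge c'e^{-\lambda t},
$$

where $c'$ does not depend on $t$. Iterating gives $(t+1)\theta/\rho\le\lambda t-\log c'$. Thus $\limsup\theta/\rho\le\kappa(\varepsilon_0)$.

**Upper bound for $\rho\to\infty$.** In Lemma 2 take

$$
\alpha=1,\qquad b=\frac m{m+1+1/m},\qquad \beta=n(1-b)\sim\rho .
$$

Then (3.1) is an equality. By the arithmetic–geometric mean inequality,

$$
\begin{aligned}
\frac{Lf}f&=\frac{y+\beta-1}m+\frac{n(1+1/m)(\beta-1)}{y+\beta-1}-\frac{\beta-1}m-2\beta-\rho\\
&\ge2\sqrt{\rho(\beta-1)}-\beta/m-2\beta-\rho=-(1+o(1))\rho .
\end{aligned}
$$

Both $f$ and $Lf$ are bounded. Dynkin's formula therefore gives $\theta\le(1+o(1))\rho$.

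**A variational inequality.** There is a finitely supported probability measure $\mu$ on $S$ such that, writing $\langle\cdot\rangle$ for its expectation,

$$
\langle-Lf/f\rangle\le\theta+1/s\qquad\text{for every }f>0 .\tag{7.9}
$$

To see this, kill the chain on leaving the irreducible finite set $S_R=\{(x,y)\in S:x+y\le R\}$. Let $-\theta_R$ be its Perron eigenvalue, with right and left eigenvectors $\varphi$ and $\nu$. We have $p_t^R(z,z)\le e^{-\theta_Rt}$ and $p_t^R(z,z)\uparrow p_t(z,z)$. Hence $\theta_R\le\theta+1/s$ for large $R$.

Take $\mu$ proportional to $\nu\varphi$. It is invariant for the generator $\widetilde L$ obtained by multiplying each rate from $z$ to $z'$ in $S_R$ by $\varphi(z')/\varphi(z)$. If $f=\varphi e^\psi$ on $S_R$, the inequality $e^t\ge1+t$ gives $Lf/f\ge-\theta_R+\widetilde L\psi$. Integrating proves (7.9).

We know that $\theta\le C\rho$. Apply (7.9) first to $f_1$, and then to the matched function with $\beta=1/2$ and $\alpha=m/(2n-1)\le2/3$. By (3.4) and (3.2),

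$$
\langle u+w\rangle\le C,\qquad \langle m/x+m/y\rangle\le C\rho .\tag{7.10}
$$

**Lower bound for bounded $\rho$.** By (7.10), the laws of $(u,w)$ under $\mu$ are tight in $(0,\infty)^2$. Pass to a subsequence on which they converge to $\mu_\infty$. Then $1/u+1/w$ is $\mu_\infty$-integrable.

For smooth compactly supported $\psi$, apply (7.9) to $e^\psi$ and $e^{-\psi}$, and use (7.1). Dividing by $\rho\omega$ and taking limits gives $\int\mathcal B\psi\,d\mu_\infty=0$. Thus $\mu_\infty$ is invariant under the deterministic flow.

Now use $f=\exp(\int_0^h\chi)$, where $\chi$ is smooth with compact support in $[0,\infty)$. Invariance allows us to replace $a,d$ by their orbit averages, so

$$
\liminf\theta/\rho\ge-\int\big[\bar a(\chi'+\chi^2)+\bar d\chi\big](h)\,d\mu_\infty .\tag{7.11}
$$

For $0<\lambda<\kappa(\varepsilon_0)$, the function $\chi_0=\varphi_\lambda'/\varphi_\lambda$ is nonpositive and satisfies

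$$
\bar a(\chi_0'+\chi_0^2)+\bar d\chi_0=-\lambda .
$$

It is bounded. Indeed, (7.4) gives $\chi_0'\le C|\chi_0|-\chi_0^2$ for $r\ge1$, so a value below $-2C$ would force blow-up at a finite $r$.

Cut off $\chi_0$ between $B$ and $B+1$. The right side of (7.11) is then at least

$$
\lambda\mu_\infty(h\le B)-C\int_{h>B}(1+\bar a+\bar d)\,d\mu_\infty .
$$

The sum $\bar a+\bar d$ is at most twice the orbit average of $1/u+1/w$, so it is integrable. Let $B\to\infty$ and then $\lambda\uparrow\kappa(\varepsilon_0)$ to obtain the lower bound.

**Lower bound for $\rho\to\infty$.** We first show that $w\to1$ in $\mu$-probability. With $w$ held fixed, the prey generator divided by $n$ is

$$
\mathcal F_w\varphi(x)=x\big[\varphi(x+1)-\varphi(x)+w(\varphi(x-1)-\varphi(x))\big].
$$

Fix a small $\delta>0$, put $K=4/\delta$, and define

$$
\varphi_w(x)=
\begin{cases}
(1-w^x)\big(1+\frac m{x+K}\big),&0<w\le1-\delta,\\[1mm]
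\frac x{x+m},&1+\delta\le w\le1/\delta .
\end{cases}
$$

In both cases,

$$
\mathcal F_w\varphi_w\le-c\,\frac m{x+m}\,\varphi_w .\tag{7.12}
$$

In the second case this follows from concavity. In the first, $1-w^x$ is harmonic for $\mathcal F_w$, and therefore

$$
\begin{aligned}
\mathcal F_w\varphi_w
&=\frac{xm}{x+K}\Big[-\frac{1-w^{x+1}}{x+K+1}+\frac{w(1-w^{x-1})}{x+K-1}\Big]\\
&\le-\frac\delta2\,\frac{xm(1-w^x)}{(x+K)(x+K+1)} .
\end{aligned}
$$

Let $\psi:[0,\infty)\to[0,1]$ be smooth and supported in $[0,1-\delta]\cup[1+\delta,1/\delta]$. Put $f=\varphi_w(x)^{\psi(w)}$, with $f=1$ where $\psi=0$, and let $I(x)=1+\log(1+m/x)$.

A unit change of $y$ changes $\log f$ by $O(I(x)/n)$, and does not change it when $y>n/\delta+1$. Also $f(x-1,y)\le2f(x,y)$. Using $t^\psi-1\le\psi(t-1)$ and (7.12), we obtain

$$
\frac{Lf}f\le-cn\,\psi(w)\frac m{x+m}+C(x+m)I(x).
$$

By (7.10), Jensen's inequality and $x\log(1+m/x)\le m$,

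$$
\langle(x+m)I(x)\rangle\le Cm\log\rho=o(n).
$$

Since $\theta=O(\rho)=o(n)$, inequality (7.9) gives $\langle\psi(w)/(1+u)\rangle\to0$. The variables $u$ and $w$ are tight, so $w\to1$ in $\mu$-probability.

Now take $F$ from Lemma 6 with $\gamma=1$ and $k=n/(m+1)$. By (7.10), $\rho^{-2}\le u\le\sqrt\rho$ with $\mu$-probability tending to one. Thus (7.5) and (7.6) give $\rho^{-1}\log F\to0$ in $\mu$-probability.

By (7.8), $LF\le-(1-2\delta)kF+Ce^{-c_1\rho}$ for some $c_1>0$. Apply (7.9) to $F+e^{-c_1\rho/2}$. The result is

$$
\theta+\frac1s\ge(1-2\delta)k\Big\langle\frac F{F+e^{-c_1\rho/2}}\Big\rangle-Ce^{-c_1\rho/2}=(1-2\delta-o(1))\rho .
$$

Letting $\delta\to0$ completes the proof, since $\kappa(0)=1$. ∎

### 7.6. Proof of Theorem 3

For $i\in\{X,Y\}$, let

$$
g_i(z)=\mathbb E_z\int_0^\tau j_i(Z_t)\,dt .
$$

This is the probability that species $i$ is lost first. We have $g_X+g_Y=1$, and $Lg_i=0$ away from the lines $x=1$ and $y=1$. It suffices to argue along subsequences.

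**The case $\rho\to\infty$.** Let $g_W$ be the probability that the majority is lost first. Lemmas 1(ii) and 4(iii) give

$$
\sum\pi F^*g_W\le e^{-c\rho}.
$$

If $\rho\ge\log^2\ell$, keep only the term at $z_0$. By Lemma 4(i) and $1/\omega\le\sqrt\rho$,

$$
g_W(z_0)\le C\ell^2e^{C\sqrt\rho-c\rho}\to0 .
$$

If $\rho<\log^2\ell$, then $\omega\to\infty$. Keep instead a fixed annulus, as in the proof of Theorem 2. Lemma 5(a) gives $g_W(z_0)\le C\sqrt\rho\,e^{-c\rho}\to0$. This proves the theorem in the present case.

**The case of bounded $\rho$.** Suppose $(m/n-1)\log s\to\Lambda\in[-\infty,\infty]$. We use $F_0^*$ and $K_0^*$, and continue to write $\alpha$ and $\beta$ for the exponents of $x$ and $y$. Thus

$$
(\alpha,\beta)=
\begin{cases}
(1,\ n/(m-1)),&m\ge n+1,\\
(m/(n+1),\ 1),&m<n+1,
\end{cases}
$$

and $(\alpha-\beta)\log s\to\Lambda$.

Fix $\delta\in(0,1/2)$, and let $\Omega=\{h\le(1-\delta)\log s\}$. Applying Lemma 5(b) to both $g_X$ and $1-g_X$ shows that their oscillation on $\Omega$ tends to zero. By Lemma 1(ii) and (3.3),

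$$
g_i(z_0)\le\frac{\Phi_i}M+o(1),\qquad \Phi_i=\sum_S\pi j_iF_0^*,\qquad M=\sum_\Omega\pi K_0^* .\tag{7.13}
$$

The two fluxes are

$$
\Phi_X=\sum_yF_0^*(1,y)\sim\frac{\Gamma(1+\alpha)\Gamma(1+\beta)}{\beta^{1+\beta}}\,nm^{-\alpha},
$$

$$
\Phi_Y=\sum_x\frac mxF_0^*(x,1)\sim\frac{\Gamma(\alpha)}{\alpha^\alpha\,\Gamma(2-\beta)}\,mn^{-\beta}.
$$

Hence $\Phi_X\asymp s^{1-\alpha}$ and $\Phi_Y\asymp s^{1-\beta}$. These relations are asymptotic equalities when $\rho\to1$.

We estimate $M$ when $\alpha=1\ge\beta$. The other case is symmetric, since the coordinate with the smaller exponent is the minority unless $\rho=1+O(1/s)$. Put $\xi=x/m$ and $\eta=y/n$. For each fixed $N>1$, the set $\Omega$ eventually contains the rectangle

$$
1/N\le\xi\le N,\qquad s^{-(1-2\delta)}\le\eta\le N .
$$

Both counts tend to infinity uniformly on this rectangle. The sum of $\pi K_0^*$ over it is therefore asymptotic to the integral of

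$$
\eta^{\beta-1}e^{-\xi-\beta\eta}\Big(2\beta+\frac{1-\beta}\eta\Big).
$$

Observe that

$$
(1-\beta)\int_{s^{-(1-2\delta)}}^{1/N}\eta^{\beta-2}\,d\eta=s^{(1-\beta)(1-2\delta)}-N^{1-\beta}.
$$

If $|\Lambda|=\infty$, it follows that $M\to\infty$. The majority has exponent one and hence bounded flux. By (7.13), the probability that it is lost first tends to zero, as claimed.

If $\Lambda$ is finite, then $\alpha,\beta\to1$. Taking $s\to\infty$ and then $N\to\infty$, the two terms of the integrand contribute at least $2$ and $e^{(1-2\delta)|\Lambda|}-1$. Thus

$$
\liminf M\ge1+e^{(1-2\delta)|\Lambda|}.
$$

On the other hand,

$$
\Phi_X\to e^{\max(-\Lambda,0)},\qquad \Phi_Y\to e^{\max(\Lambda,0)},
$$

and these limits sum to $1+e^{|\Lambda|}$. As $\delta\to0$, the two upper bounds in (7.13) therefore sum to one. Since $g_X+g_Y=1$, both are attained in the limit. Hence $g_Y(z_0)\to1/(1+e^{-\Lambda})$. As $s^{1-m/n}\to e^{-\Lambda}$, the proof is complete. ∎

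## References

1. Barré, J., Fernandez, B. and Panel, G. (2022). Slow-fast dynamics in stochastic Lotka–Volterra systems. arXiv:2205.04370.
2. Bartlett, M. S. (1957). On theoretical models for competitive and predatory biological systems. *Biometrika* **44** 27–42.
3. Berr, M., Reichenbach, T., Schottenloher, M. and Frey, E. (2009). Zero-one survival behavior of cyclically competing species. *Phys. Rev. Lett.* **102** 048102.
4. Dobrinevski, A. and Frey, E. (2012). Extinction in neutrally stable stochastic Lotka–Volterra models. *Phys. Rev. E* **85** 051903.
5. Donsker, M. D. and Varadhan, S. R. S. (1975). On a variational formula for the principal eigenvalue for operators with maximum principle. *Proc. Natl. Acad. Sci. USA* **72** 780–783.
6. Foo, J. and Leder, K. (2013). Dynamics of cancer recurrence. *Ann. Appl. Probab.* **23** 1437–1468.
7. Freidlin, M. I. and Wentzell, A. D. (2012). *Random Perturbations of Dynamical Systems*, 3rd ed. Springer.
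8. Gillespie, D. T. (1977). Exact stochastic simulation of coupled chemical reactions. *J. Phys. Chem.* **81** 2340–2361.
9. Gottesman, O. and Meerson, B. (2012). Multiple extinction routes in stochastic population models. arXiv:1112.4331.
10. Hitchcock, S. E. (1986). Extinction probabilities in predator–prey models. *J. Appl. Probab.* **23** 1–13.
11. Itoh, Y. (1973). On a ruin problem with interaction. *Ann. Inst. Statist. Math.* **25** 635–641.
12. Kingman, J. F. C. (1963). The exponential decay of Markov transition probabilities. *Proc. London Math. Soc.* **13** 337–358.
13. Klebaner, F. C. and Liptser, R. (2001). Asymptotic analysis and extinction in a stochastic Lotka–Volterra model. *Ann. Appl. Probab.* **11** 1263–1291.
14. Parker, M. and Kamenev, A. (2009). Extinction in the Lotka–Volterra model. *Phys. Rev. E* **80** 021129. arXiv:0905.3728.
15. Ridler-Rowe, C. J. (1988). Extinction times for certain predator–prey processes. *J. Appl. Probab.* **25** 612–616.
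16. Serrin, J. (1956). On the Harnack inequality for linear elliptic equations. *J. Analyse Math.* **4** 292–308.
17. van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. *Ann. Statist.* **23** 1779–1801.
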